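\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathfrak{m}_2}
\newcommand{\hi}{\mathfrak{M}_2}
\newcommand{\tmix}{\mathfrak{t}_{\mathrm{mix}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Rapid Mixing of Geodesic Walks without Comparison Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Mangoubi and Smith on the geodesic walk bounds its Wasserstein mixing time by $\mathcal{O}\big(\frac{\hi}{\lo}\log\frac{D}{\epsilon}\big)$ on any closed manifold of diameter $D$ with sectional curvature between $\lo>0$ and $\hi$. We give a one-page proof that uses no comparison theorem and constructs no coupled chain. Treating the Jacobi equation as a forced harmonic oscillator, we show that each step of the walk shrinks Lipschitz constants. This gives the bound $\big\lceil 4\frac{\hi}{\lo}\log\frac{D}{\epsilon}\big\rceil$ in every dimension. We also show that the explicit cosine rate in the original statement fails on round spheres, and we supply a corrected rate.
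\end{abstract}

\maketitle

\section{Introduction}

Random points on a manifold are needed in statistics \cite{DHS} and in algorithms for convex bodies, whose boundaries are a basic source of positively curved examples \cite{DV}. In high dimension, one wants a Markov chain that can take long steps and still preserve the uniform distribution.

The \emph{geodesic walk} studied by Mangoubi and Smith \cite{MS} is such a chain. It repeatedly picks a uniformly random direction and moves a distance $T$ along the geodesic in that direction. Their main theorem says that two-sided positive curvature bounds force this walk to mix in a number of steps that does not grow with the dimension. This note gives a short and elementary proof.

\subsection{Main Results}

Let $\M$ have dimension $d$, diameter $D$ and sectional curvature in $[\lo,\hi]$, where $\lo>0$. Theorem 5 of \cite{MS} (we use the numbering of the arXiv version) asserts that, for $T\le\pi/(2\sqrt{\hi})$,
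\begin{equation}\label{eq:MS}
\tmix(\epsilon)\le\left\lceil\frac{\log(\epsilon/D)}{\log\cos(\sqrt{\lo}\,T)}\right\rceil
=\mathcal{O}\left(\frac{1}{\lo T^2}\log\frac{D}{\epsilon}\right),
\end{equation}
and hence that the longest allowed step gives $\tmix(\epsilon)=\mathcal{O}\big(\frac{\hi}{\lo}\log\frac D\epsilon\big)$.

Our first result, Theorem \ref{thm:mixing}, proves both $\mathcal{O}$-bounds under the same hypotheses, over the whole range of $T$, and with explicit absolute constants. It also proves the middle expression of \eqref{eq:MS} with the cosine replaced by
\begin{equation}\label{eq:rho}
\rho:=\Big(\cos^2(\sqrt{\lo}\,T)+\tfrac1d\sin^2(\sqrt{\lo}\,T)\Big)^{1/2}.
\end{equation}

We do not prove the middle expression as printed, because it is false. Our second result, Theorem \ref{thm:sphere}, gives a counterexample in every dimension $d\ge2$. The correction $\rho-\cos(\sqrt{\lo}\,T)$ tends to zero as $d\to\infty$.

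\subsection{Proof Techniques}

The only earlier argument that we know of for general $\M$ is the one in \cite{MS}. It chooses a minimizing geodesic for every pair of points, uses these to define a coupled pair of chains, and checks the marginals. It then applies the Rauch--Berger comparison theorem \cite{Rauch,Berger} twice, first to rule out zeros of a Jacobi field and then to bound its length.

Our proof makes two simplifications. The main one is to write the Jacobi equation $z''=-Az$ as
\[
z''+\hi z=(\hi I-A)z .
\]
Up to time $\pi/(2\sqrt{\hi})$, the coefficients in the variation-of-constants formula for this oscillator are nonnegative, so the triangle inequality already gives the sharp bound on $|z|$ (Lemma \ref{lem:ode}). Focal points never come up, and neither do the index form and the Riccati equation, on which the usual proofs of the comparison theorem rest. The second simplification is to iterate an inequality for Lipschitz functions instead of a coupling. Only one curve is needed at a time, and uniqueness of the stationary distribution comes from the same estimate as mixing. The outside inputs are three textbook facts, listed in Section \ref{sec:prelim}.

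Several ingredients have earlier sources. The stationarity argument and the family of geodesics with parallel initial velocities are taken from \cite{MS}. For short steps, parallel transport was used in this way by Ollivier \cite{Oll}, who also develops the Lipschitz form of Wasserstein contraction. The inequality in Lemma \ref{lem:ode} is a case of Berger's theorem \cite{Berger}. Estimating Jacobi fields by perturbing a constant-coefficient equation is also classical \cite{Kar,BK}, and related integral inequalities are used for Hamiltonian Monte Carlo in \cite{LSV,CV}. On the round sphere, Wasserstein distances between geodesic steps were estimated in \cite{HRS}. Sch\"ar and Stier \cite{SS} obtained the expression \eqref{eq:rho} there, averaged over a random step length, from a rotation coupling in the chordal metric.

\subsection{List of Sections}
\begin{itemize}
\item Section \ref{sec:prelim} fixes the assumptions and states the facts we quote.
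\item Section \ref{sec:walk} defines the walk and shows that the uniform measure is stationary.
\item Section \ref{sec:contraction} proves the contraction estimate.
\item Section \ref{sec:mixing} deduces the mixing bound, which completes the proof.
\item Section \ref{sec:sphere} explains why the rate in \eqref{eq:MS} has to be corrected.
\item Section \ref{sec:discussion} discusses Hamiltonian Monte Carlo and a remaining question.
\end{itemize}

\section{Assumptions and preliminaries}\label{sec:prelim}

\begin{itemize}
\item \textbf{The manifold:} $\M$ is closed and connected, has dimension $d\ge2$, and carries a $C^2$ Riemannian metric whose sectional curvatures lie in $[\lo,\hi]\subset(0,\infty)$. We write $D$ for its diameter, $\mathcal{T}_x$ for its tangent space at $x$, and $\Pi$ for its volume measure normalized to have mass one.

\item \textbf{The Jacobi equation} \cite[Chapter 5]{doC}\textbf{:} If $\gamma=\Gamma(s,\cdot)$ belongs to a one-parameter family $\Gamma$ of unit-speed geodesics, then $J=\partial_s\Gamma$ satisfies
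\[
\nabla_t^2J=-R(J,\gamma')\gamma',\qquad \nabla_tJ=\nabla_s\partial_t\Gamma .
\]
The operator $R(\cdot,\gamma')\gamma'$ is symmetric and annihilates $\gamma'$. By the definition of sectional curvature, its eigenvalues on $(\gamma')^\perp$ lie in $[\lo,\hi]$.

\item \textbf{Liouville's theorem} \cite[Chapter 1]{Pat}\textbf{:} Let $X\sim\Pi$ and, given $X$, let $U$ be a uniform unit vector in $\mathcal{T}_X$. The geodesic flow preserves the law of $(X,U)$.

\item \textbf{Kantorovich--Rubinstein duality} \cite[Chapters 5 and 6]{Vil}\textbf{:} Write $\Lip(f)$ for the Lipschitz constant of $f:\M\to\mathbb{R}$, and $\eta f$ for $\int f\dd\eta$. The Wasserstein distance $W(\eta,\nu)$, which is the infimum of $\E\dist(X,Y)$ over $X\sim\eta$ and $Y\sim\nu$, satisfies
\begin{equation}\label{eq:KR}
W(\eta,\nu)=\sup_{\Lip(f)\le1}|\eta f-\nu f| .
\end{equation}
\end{itemize}

\section{The geodesic walk and its stationary distribution}\label{sec:walk}

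\begin{algorithm}[H]
\caption{The geodesic walk of \cite{MS}, with step length $T>0$, started at $X_0\in\M$}
\begin{algorithmic}[1]
\For{$i=0,1,2,\ldots$}
\State Draw a fresh uniform unit vector $U_i\in\mathcal{T}_{X_i}$.
\State Move to $X_{i+1}=\exp_{X_i}(TU_i)$.
\EndFor
\end{algorithmic}
\end{algorithm}

The transition kernel $\K$ acts on functions by $\K f(x)=\E f(\exp_x(TU))$, where $U$ is a uniform unit vector in $\mathcal{T}_x$. The mixing time is
\[
\tmix(\epsilon)=\inf\Big\{n\ge0:\ \sup_{x\in\M}W(\K^n(x,\cdot),\Pi)<\epsilon\Big\}.
\]

If $X_0\sim\Pi$, then $X_1$ is the base point of the image of $(X_0,U_0)$ under the time-$T$ geodesic flow. By Liouville's theorem $X_1\sim\Pi$, that is,
\begin{equation}\label{eq:stat}
\Pi\K=\Pi .
\end{equation}

\section{Contraction of Lipschitz Constants}\label{sec:contraction}

We start with a lemma on linear differential equations.

\begin{lemma}\label{lem:ode}
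Let $0<T\le\pi/(2\sqrt{\hi})$, and let $A(t)$, $0\le t\le T$, be a continuous family of symmetric matrices with eigenvalues in $[\lo,\hi]$. If $z''=-Az$ and $z'(0)=0$, then
\[
|z(t)|\le\cos(\sqrt{\lo}\,t)\,|z(0)|\qquad\text{for }0\le t\le T.
\]
\end{lemma}

\begin{proof}
Rescale time so that $\hi=1$. Then $T\le\pi/2$ and $\|I-A(t)\|\le1-\lo$. Put $b(t)=\cos(\sqrt{\lo}\,t)|z(0)|$. Since $z''+z=(I-A)z$ and $b''+b=(1-\lo)b$, variation of constants gives
\begin{align*}
z(t)&=\cos(t)\,z(0)+\int_0^t\sin(t-r)\,(I-A(r))\,z(r)\dd r,\\
b(t)&=\cos(t)\,|z(0)|+\int_0^t\sin(t-r)\,(1-\lo)\,b(r)\dd r.
\end{align*}
The sines and cosines here are nonnegative. Take norms in the first line and subtract the second. With $H=\max_{[0,T]}(|z|-b)$, which is nonnegative because $|z(0)|=b(0)$, we get
\[
|z(t)|-b(t)\le(1-\lo)H\int_0^t\sin(t-r)\dd r\le(1-\lo)H .
\]
Hence $H\le(1-\lo)H$, and so $H=0$.
\end{proof}

\begin{thm}\label{thm:contraction}
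Let $0<T\le\pi/(2\sqrt{\hi})$ and let $\rho$ be as in \eqref{eq:rho}. Then $\Lip(\K f)\le\rho\Lip(f)$ for every Lipschitz function $f$.
\end{thm}

\begin{proof}
Join $x$ to $y$ by a unit-speed geodesic $\omega$ of length $\ell=\dist(x,y)$. Let $U_0$ be a uniform unit vector at $x$ and let $U_s$ be its parallel transport to $\omega(s)$. Parallel transport is a linear isometry, so each $U_s$ is uniform. Set $\Gamma(s,t)=\exp_{\omega(s)}(tU_s)$ and $J_s(t)=\partial_s\Gamma(s,t)$. Then $J_s(0)=\omega'(s)$ and $\nabla_tJ_s(0)=\nabla_sU_s=0$.

Fix $s$, and write $J_s=(a,z)\in\mathbb{R}\times\mathbb{R}^{d-1}$ in a parallel orthonormal frame along $\Gamma(s,\cdot)$ whose first vector is the velocity. The Jacobi equation reads $a''=0$ and $z''=-Az$, with $A$ as in Lemma \ref{lem:ode}, and we have $a'(0)=0$ and $z'(0)=0$. Thus $a$ is the constant $\langle\omega'(s),U_s\rangle$, and the lemma gives
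\[
|J_s(T)|^2\le a^2+(1-a^2)\cos^2(\sqrt{\lo}\,T)=\cos^2(\sqrt{\lo}\,T)+a^2\sin^2(\sqrt{\lo}\,T).
\]
Since $a$ is one coordinate of a uniform unit vector, $\E a^2=1/d$. So $\E|J_s(T)|\le\rho$ by the Cauchy--Schwarz inequality. The curve $s\mapsto\Gamma(s,T)$ has speed $|J_s(T)|$, and therefore
\[
|\K f(x)-\K f(y)|\le\E\big|f(\Gamma(0,T))-f(\Gamma(\ell,T))\big|
\le\Lip(f)\int_0^\ell\E|J_s(T)|\dd s\le\rho\,\ell\Lip(f).\qedhere
\]
\end{proof}

\section{Bounding the Mixing Time}\label{sec:mixing}

\begin{thm}\label{thm:mixing}
Let $0<T\le\pi/(2\sqrt{\hi})$. Then $\Pi$ is the only stationary distribution of the geodesic walk, and for $0<\epsilon<D$,
\[
\tmix(\epsilon)\le\left\lceil\frac{\log(\epsilon/D)}{\log\rho}\right\rceil
\le\left\lceil\frac{\pi^2}{\lo T^2}\log\frac D\epsilon\right\rceil .
\]
For $T=\pi/(2\sqrt{\hi})$ this gives
\[
\tmix(\epsilon)\le\left\lceil4\,\frac{\hi}{\lo}\log\frac D\epsilon\right\rceil .
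\]
\end{thm}

\begin{proof}
Let $\Lip(f)\le1$. By \eqref{eq:stat} and Theorem \ref{thm:contraction},
\begin{equation}\label{eq:conv}
|\K^nf(x)-\Pi f|\le\int|\K^nf(x)-\K^nf(y)|\,\Pi(\mathrm{d}y)
\le\rho^n\max_{x'\in\M}\int\dist(x',y)\,\Pi(\mathrm{d}y)<\rho^nD .
\end{equation}
The last inequality is strict because $\Pi$ gives positive mass to every ball. Since $d\ge2$ and $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
\[
\rho^2\le1-\tfrac12\sin^2(\sqrt{\lo}\,T)\le\exp(-2\lo T^2/\pi^2).
\]
Together with \eqref{eq:KR}, these two displays give the bounds on $\tmix$. If $\nu$ is stationary, then \eqref{eq:conv} also gives $\nu f=\nu\K^nf\to\Pi f$, so $\nu=\Pi$.
\end{proof}

\section{Why the Rate Must Be Corrected}\label{sec:sphere}

Nothing in this section is needed for Theorem \ref{thm:mixing}.

Lemma 6.1 of \cite{MS} claims that two geodesics with parallel initial velocities always come closer by the factor $\cos(\sqrt{\lo}\,T)$. This overlooks the tangential component $a$ in the proof of Theorem \ref{thm:contraction}. If $x$ and $y$ are close and the velocity at $x$ points toward $y$, then both points slide along one geodesic and their distance does not change. The term $\frac1d\sin^2(\sqrt{\lo}\,T)$ in \eqref{eq:rho} accounts for this component. No other argument can recover the printed bound on the whole range of $T$:

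\begin{thm}\label{thm:sphere}
Let $\M$ be the unit sphere in $\mathbb{R}^{d+1}$, with $d\ge2$ and $\lo=1$. Let $0<T<\pi/2$ satisfy $\cos T<\frac1{d+1}$, and take any $\hi\in[1,\pi^2/(2T)^2]$. Then the inequality in \eqref{eq:MS} fails for arbitrarily small $\epsilon$.
\end{thm}

\begin{proof}
Fix $e\in\M$ and put $c=\cos T$. The function
\[
q(x)=\langle x,e\rangle^2-\tfrac1{d+1}=\cos^2(\dist(x,e))-\tfrac1{d+1}
\]
is $1$-Lipschitz and has $\Pi q=0$. A step from $x$ lands at $cx+\sqrt{1-c^2}\,U$, where $\E U=0$ and $\E\langle U,e\rangle^2=(1-\langle x,e\rangle^2)/d$. Expanding the square gives
\[
\K q=\lambda q,\qquad\lambda=\frac{(d+1)c^2-1}{d}.
\]
By \eqref{eq:KR}, $W(\K^k(e,\cdot),\Pi)\ge\frac d{d+1}|\lambda|^k$ for every $k$. Moreover $c<|\lambda|<1$, since
\[
-\lambda-c=\frac{(1+c)(1-(d+1)c)}{d}>0 .
\]
Now $D=\pi$, so for $\epsilon=\pi c^n$ the inequality in \eqref{eq:MS} says that $\tmix(\epsilon)\le n$. But if $n$ is large, then every $k\le n$ satisfies $W(\K^k(e,\cdot),\Pi)\ge\frac d{d+1}|\lambda|^n>\epsilon$.
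\end{proof}

The choice $\hi=\pi^2/(2T)^2$ shows that the cosine formula also fails at the longest allowed step.

\begin{rem}[Size of the correction]
Suppose $c=\cos(\sqrt{\lo}\,T)>0$. From $\rho^2=c^2\big(1+\frac{1-c^2}{dc^2}\big)$ and $1-c^2\le\log(1/c^2)$ we get
\[
\log\frac1\rho\ge\Big(1-\frac1{dc^2}\Big)\log\frac1c .
\]
So when $c$ is bounded away from zero, the first bound in Theorem \ref{thm:mixing} exceeds the printed one by a factor of only $1+\mathcal{O}(1/d)$, up to rounding.
\end{rem}

\section{Discussion and Future Work}\label{sec:discussion}

\subsection{Hamiltonian Monte Carlo}
Mangoubi and Smith asked in \cite{MS} whether their methods extend to give a bound linear in the condition number for Hamiltonian Monte Carlo. Chen and Vempala \cite{CV} proved such a bound, using integration times up to $1/(2\sqrt{\hi})$. Lemma \ref{lem:ode} covers this setting as well. Let $V$ be a $C^2$ potential whose Hessian has eigenvalues in $[\lo,\hi]$, and let $x(t)$ and $y(t)$ solve $x''=-\nabla V(x)$ with equal initial velocities. Then $z=x-y$ solves $z''=-Az$ with $A=\int_0^1\nabla^2V(y+\tau z)\dd\tau$. Hence
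\[
|x(T)-y(T)|\le\cos(\sqrt{\lo}\,T)\,|x(0)-y(0)|\qquad\text{for }0\le T\le\frac{\pi}{2\sqrt{\hi}},
\]
with equality for $V(x)=\lo|x|^2/2$. Every direction is contracted here, so no term of order $1/d$ appears.

\subsection{The cosine rate for shorter steps}
The counterexample in Theorem \ref{thm:sphere} needs $\sqrt{\lo}\,T$ to be close to $\pi/2$. We have not determined whether the printed inequality in \eqref{eq:MS} holds when $\sqrt{\lo}\,T$ is small.

\end{document}
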